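\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremAR}{Theorem AR}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
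\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{The Khintchine--Groshev theorem for targets of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Allen and Ram\'{\i}rez proved the Khintchine--Groshev theorem for $m$ linear forms in $n$ variables, $nm>2$, with any sequence of balls as targets. We replace the balls by arbitrary measurable sets. For $n\geq 3$ this is classical, and for $n=1$ the theorem becomes false. In the critical case $n=2$ we prove that it remains true if the $q$th target has diameter $O((\log q)^{-\eps})$ for some $\eps>0$, and that no weaker monotonic bound on the diameters is enough.

Both statements come from an exact criterion, valid whenever $nm\geq 2$. Given a sequence of balls, and the proportion of each ball that the target is to occupy, it decides whether every choice of targets leads to full measure. The case where the targets are the whole balls is the moving target conjecture of Allen and Ram\'{\i}rez. The main tool is a \emph{trimming theorem}, which produces quasi-independence without any information on the shapes or positions of the targets.
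\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The Lebesgue measure theory}

Let $\calE=(E_q)_{q\in\NN}$ be a sequence of measurable subsets of $\TT^m=\RR^m/\ZZ^m$, which we call \emph{targets}. We study the set $\calA_{n,m}(\calE)$ of $n\times m$ matrices $\bx\in\TT^{nm}$ for which
\[
\bq\bx\in E_{\abs{\bq}}
\]
has infinitely many solutions $\bq\in\ZZ^n\setminus\{\mathbf 0\}$. Here $\abs{\bq}$ is the maximum norm. For a set, $\abs{\cdot}$ denotes Lebesgue measure. Distances in $\TT^m$ are taken in the maximum metric, and $\norm{\bz}$ is the distance from $\bz$ to the origin. A \emph{ball of side} $\rho\in[0,1]$ is a product of $m$ arcs of length $\rho$. It has measure $\rho^m$, and $\TT^m$ itself is a ball of side $1$.

By the Borel--Cantelli lemma, $\calA_{n,m}(\calE)$ is null when $\sum q^{n-1}\abs{E_q}$ converges. Theorems of Khintchine--Groshev type assert that it has full measure otherwise. Our starting point is the following result of Allen and Ram\'{\i}rez.

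\begin{theoremAR}[{\cite[Theorem 2]{AR}}]
If $nm>2$ and every $E_q$ is a ball, then
\begin{equation}\label{eq:KG}
\abs{\calA_{n,m}(\calE)}=
\begin{cases}
0 &\text{if } \sum_{q=1}^\infty q^{n-1}\abs{E_q}<\infty,\\[1ex]
1 &\text{if } \sum_{q=1}^\infty q^{n-1}\abs{E_q}=\infty.
\end{cases}
\end{equation}
\end{theoremAR}

\begin{remark*}[On earlier work]
For balls centered at the origin with monotonic radii, \eqref{eq:KG} is due to Khintchine and Groshev. Still for balls centered at the origin, monotonicity was removed by Gallagher~\cite[1965]{Gallagher} for $n=1$, $m\geq2$, and by Beresnevich and Velani~\cite[2010]{BV} in the last open cases with $nm\geq 2$. Duffin and Schaeffer~\cite[1941]{DS} showed that it is needed when $nm=1$.
\end{remark*}

Allen and Ram\'{\i}rez conjectured that their theorem extends to $nm=2$. For concentric balls this is now known. The case $(n,m)=(2,1)$ was proved by Hauke~\cite[2025]{Hauke} for non-Liouville irrational centers and by Kim~\cite[2025]{Kim} for all centers. After partial results of Kim~\cite{Kim,Kim2}, the case $(1,2)$ was proved by Allen, Hauke-Treuer and Ram\'{\i}rez~\cite[2026]{AHR}. These proofs use the Diophantine properties of the common center, and they leave open the conjecture for moving centers~\cite[Conjecture~2]{AR}.

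This paper is about the other hypothesis of Theorem~AR, that the targets are balls. Its role depends on $n$. When $n\geq3$, a positive proportion of the integer vectors of each norm are primitive, and Sprind\v{z}uk's independence argument~\cite[Chapter~1]{Sprindzuk} gives \eqref{eq:KG} for all measurable targets (see Lemma~\ref{lem:rays}). When $n=2$, the same argument needs the divergence of $\sum\varphi(q)\abs{E_q}$, where $\varphi$ is Euler's function. We show that the natural series $\sum q\abs{E_q}$ is enough as soon as the targets shrink at a very slow rate.

\begin{theorem}\label{thm:main}
Let $m\geq1$ and $\eps>0$. Let $\calE=(E_q)_{q\in\NN}$ be any sequence of measurable subsets of $\TT^m$ with $\diam E_q\ll(\log q)^{-\eps}$ for $q\geq2$. Then
\[
\abs{\calA_{2,m}(\calE)}=
\begin{cases}
0 &\text{if } \sum_{q=1}^\infty q\abs{E_q}<\infty,\\[1ex]
1 &\text{if } \sum_{q=1}^\infty q\abs{E_q}=\infty.
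\end{cases}
\]
\end{theorem}

One would like to drop the condition on the diameters. This is impossible, and the rate in Theorem~\ref{thm:main} is exactly the right one.

\begin{theorem}\label{thm:sharp}
Let $m\geq1$. Let $\rho:\NN\to(0,1]$ be non-increasing, and suppose that $\rho(q)(\log q)^{\eps}$ is unbounded for every $\eps>0$. Then, for any points $\by_q\in\TT^m$, there are measurable sets $E_q$, each contained in the ball with center $\by_q$ and side $\rho(q)$, such that
\[
\sum_{q=1}^\infty q\abs{E_q}=\infty\qquad\text{and}\qquad\abs{\calA_{2,m}(\calE)}=0.
\]
\end{theorem}

Both theorems follow from a more general one, which covers the whole range $nm\geq2$ and assumes no decay. Given balls $B_q\subset\TT^m$ and numbers $\theta_q\in[0,1]$, we call $\calE$ a \emph{filling} of $(B_q,\theta_q)_{q\in\NN}$ if
\[
E_q\subset B_q\qquad\text{and}\qquad\abs{E_q}=\theta_q\abs{B_q}\qquad\text{for every }q\in\NN.
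\]

\begin{theorem}\label{thm:criterion}
Let $nm\geq2$, let $(B_q)_{q\in\NN}$ be any sequence of balls in $\TT^m$, and let $(\theta_q)_{q\in\NN}$ be any sequence in $[0,1]$. Consider the condition
\begin{equation}\label{eq:criterion}
\begin{cases}
\displaystyle\sum_{q:\ \theta_q>t}\abs{B_q}=\infty\quad\text{for some }t>0 &\text{if } n=1,\\[4ex]
\displaystyle\sum_{h=1}^\infty\varphi(h)\int_0^1\min\biggl\{1,\sum_{q:\ h\mid q,\ \theta_q>t}\abs{B_q}\biggr\}\,dt=\infty &\text{if } n=2,\\[4ex]
\displaystyle\sum_{q=1}^\infty q^{n-1}\theta_q\abs{B_q}=\infty &\text{if } n\geq3.
\end{cases}
\end{equation}
If it holds, then $\abs{\calA_{n,m}(\calE)}=1$ for every filling $\calE$. If it fails, then $\abs{\calA_{n,m}(\calE)}=0$ for some filling $\calE$.
\end{theorem}

The case $n\geq3$ is Sprind\v{z}uk's, and is included for completeness. The main work is in the cases $(2,m)$ and $(1,2)$. The Duffin--Schaeffer example shows that the theorem does not extend to $nm=1$.

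At one extreme, the targets are the whole balls. This gives Theorem~AR together with \cite[Conjecture~2]{AR}.

\begin{corollary}\label{cor:balls}
If $nm\geq2$, then \eqref{eq:KG} holds for every sequence of balls.
\end{corollary}

\begin{proof}
Suppose that the series diverges. For $n\neq2$, take $\theta_q=1$ in Theorem~\ref{thm:criterion}. For $n=2$, shrink each ball of measure greater than $1/q$ until its measure is $1/q$. The series still diverges, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark*}[On unrestricted targets]
At the other extreme, $B_q=\TT^m$ and only the measures $\theta_q$ of the targets are prescribed. For $n=2$, condition \eqref{eq:criterion} then reads
\[
\sum_{h=1}^\infty\varphi(h)\sup_{d\geq1}\theta_{dh}=\infty,
\]
which resembles the series in Catlin's conjecture, proved by Koukoulopoulos and Maynard~\cite[2020]{KM}.
\end{remark*}

\begin{remark*}[On one variable]
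Theorem~\ref{thm:main} has no nontrivial analogue for $n=1$. Whenever $\sum\abs{B_q}=\infty$, there are $\theta_q\to0$ with $\sum\theta_q\abs{B_q}=\infty$, and then \eqref{eq:criterion} fails. (Our construction of a filling with a null limsup set works for $nm=1$ too.)
\end{remark*}

\subsection{A ``trimming'' theorem}

For $d\in\NN$ and measurable $E\subset\TT^m$, put
\[
A(d,E)=\{\bz\in\TT^m: d\bz\in E\},
\]
so that $\abs{A(d,E)}=\abs{E}$. Non-parallel vectors $\bq$ give independent events. The difficulty therefore lies with the multiples $d\bv$ of a single primitive vector $\bv$, that is, with the overlaps between sets $A(d,E_d)$. This point of view goes back to Sprind\v{z}uk and is developed in \cite{AR,bootstrap}.

The usual way to reduce the overlaps is to discard part of each set. Gallagher~\cite{Gallagher} discards the balls around non-primitive rational points, and \cite{Kim,AHR} do the same relative to rational approximations of the common center. We have no center to approximate, so we choose what to discard by looking at the pattern of intersections itself. For $m=1$ this requires an arithmetic condition on $d$.

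\begin{definition}\label{def:regular}
Let $0<\rho\leq1$. We call $d\in\NN$ \emph{$\rho$-regular} if $\sum_{a\mid d}a^{-1/10}\leq22$ and $d$ has no divisor $a$ with $\rho^{-1/6}<a<\rho^{-2}$.
\end{definition}

\begin{theorem}[Trimming]\label{thm:trim}
For each $m\geq1$ and $\eta\in(0,1)$ there is a constant $C=C(m,\eta)$ with the following property. Let $S\subset\NN$ be finite. For $d\in S$, let $E_d\subset\TT^m$ be a measurable subset of a ball of side $\rho_d>0$, where
\[
\sum_{d\in S}\rho_d^m\leq2.
\]
If $m=1$, assume also that each $d\in S$ is $\rho_d$-regular. Then there are measurable sets $A_d'\subset A(d,E_d)$ such that
\[
\abs{A_d'}\geq(1-\eta)\abs{E_d}\quad(d\in S)\qquad\text{and}\qquad\sum_{d,e\in S}\abs{A_d'\cap A_e'}\leq C\sum_{d\in S}\abs{E_d}.
\]
In particular,
\begin{equation}\label{eq:union}
\abs[\Big]{\bigcup_{d\in S}A(d,E_d)}\gg_m\sum_{d\in S}\abs{E_d}.
\end{equation}
\end{theorem}

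The idea is that, when the targets are small, a cycle of four intersections forces an exact relation between rational points. As a result, many intersections can occur only if they are concentrated in a few places, and those places can be removed (Lemma~\ref{lem:cycles}). For $n=2$, the regularity condition costs only a constant factor, by a correlation inequality (Lemma~\ref{lem:divisors}).

\subsection{Targets of large diameter}

Some natural targets are small in measure but not in diameter. Applying Theorem~\ref{thm:trim} along fibers, we can treat them provided that their shapes are not too complicated.

\begin{theorem}\label{thm:tame}
Let $m,\kappa\in\NN$. Let $\calE$ be a sequence of measurable sets such that every circle in $\TT^m$ parallel to a coordinate axis meets each $E_q$ in a union of at most $\kappa$ arcs or points. Then \eqref{eq:KG} holds for $n=2$. This becomes false if $\kappa$ is replaced by any function $\kappa(q)$ tending to infinity.
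\end{theorem}

\begin{remark*}
The case $\kappa=1$ includes all boxes with sides parallel to the axes, the images in $\TT^m$ of all convex subsets of half-open unit cubes, and the regions $\{\bz:\prod_i\norm{z_i-y_{q,i}}<\psi(q)\}$. Thus weighted and multiplicative approximation in two variables need neither monotonicity nor a fixed center.
\end{remark*}

\section{Lemmas}

We write $H_d=\{\bz\in\TT^m:d\bz=0\}$. This group has $d^m$ elements, its nonzero elements have norm at least $1/d$, and $H_d\cap H_e=H_{\gcd(d,e)}$. The set $A(d,E)$ is invariant under translation by $H_d$. We use Mertens' estimates and the bound $\tau(N)\ll_\eps N^\eps$ for the divisor function. We also use the following consequence of the Cauchy--Schwarz inequality, valid for finitely many measurable sets:
\begin{equation}\label{eq:CS}
\Bigl(\sum_i\abs{A_i}\Bigr)^2\leq\abs[\Big]{\bigcup_iA_i}\,\sum_{i,j}\abs{A_i\cap A_j}.
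\end{equation}

The first two lemmas are essentially known; see \cite[Chapter~1]{Sprindzuk} and \cite[Lemma~8]{AR}.

\begin{lemma}\label{lem:rays}
Let $\calE$ be a sequence of measurable subsets of $\TT^m$, and put
\begin{equation}\label{eq:Fh}
F_h=\bigcup_{d\geq1}A(d,E_{dh})\qquad(h\in\NN).
\end{equation}
\begin{itemize}
\item[(a)] If $n\geq3$ and $\sum q^{n-1}\abs{E_q}=\infty$, then $\abs{\calA_{n,m}(\calE)}=1$.
\item[(b)] If $\sum\varphi(h)\abs{F_h}=\infty$, then $\abs{\calA_{2,m}(\calE)}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\geq2$, and consider the primitive vectors $\bv=(h,r_2,\dots,r_n)$ with $1\leq r_i\leq h$. There are $h^{n-1}\prod_{p\mid h}(1-p^{1-n})$ of them of norm $h$. This number is $\varphi(h)$ if $n=2$, and is $\gg h^{n-1}$ if $n\geq3$.

Two distinct such vectors $\bv,\bv'$ are not parallel. Hence $\bx\mapsto(\bv\bx,\bv'\bx)$ is a continuous surjective homomorphism $\TT^{nm}\to\TT^{2m}$, and so it preserves measure. The events $\{\bv\bx\in F_{\abs{\bv}}\}$ are therefore pairwise independent, with measures $\abs{F_{\abs{\bv}}}\geq\abs{E_{\abs{\bv}}}$. In both (a) and (b) the sum of these measures diverges. By the Borel--Cantelli lemma for pairwise independent events, almost every $\bx$ lies in infinitely many of them. Each one gives a solution $\bq=d\bv$, and different $\bv$ give different solutions.
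\end{proof}

\begin{lemma}[Overlap estimate]\label{lem:overlap}
Let $d,e\in\NN$ and $a=d/\gcd(d,e)$. If $E,E'\subset\TT^m$ are measurable and $E'$ lies in a ball of side $\rho$, then
\[
\abs{A(d,E)\cap A(e,E')}\leq\abs{E}\,(\rho+1/a)^m.
\]
\end{lemma}

\begin{proof}
Multiplication by $e$ maps each coset of $H_d$ onto a coset of $H_a$, with fibers of equal size. At most $(a\rho+1)^m$ of the $a^m$ points of a coset of $H_a$ lie in $E'$. So $A(e,E')$ contains a proportion at most $(\rho+1/a)^m$ of each coset of $H_d$. Integrate over the $H_d$-invariant set $A(d,E)$.
\end{proof}

The next lemma is the main step. Its proof counts paths of length two, in the manner of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:cycles}
Let $m\in\{1,2\}$, let $K\geq16$ be an integer, and let $V\subset\{1,\dots,K\}$. For $a\in V$, let $G_a\subset\TT^m$ be measurable with $\diam G_a\leq K^{-5}$. Then there are measurable sets $Z_a\subset A(a,G_a)$ with
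\[
\abs{Z_a}\ll K^{7/10}a^{-m}\abs{G_a}
\]
such that $A(a,G_a)\cap A(b,G_b)\subset Z_a\cup Z_b$ for all distinct coprime $a,b\in V$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Write $A_a=A(a,G_a)$ and $\rho=K^{-5}$, so that $8\rho<K^{-4}$. We may assume that every $A_a$ is nonempty, and we fix $\bx_a\in A_a$. If $\bx\in A_a$, then $\norm{a(\bx-\bx_a)}\leq\rho$. Hence $\bx-\bx_a$ is within $\rho/a$ of a unique point $\ell_a(\bx)\in H_a$. Translation by $H_a$ permutes the level sets of $\ell_a$ transitively, so each of them has measure $a^{-m}\abs{G_a}$. Moreover,
\begin{equation}\label{eq:label}
\norm[\big]{(\bx-\bx')-(\ell_a(\bx)-\ell_a(\bx'))}\leq2\rho\qquad(\bx,\bx'\in A_a).
\end{equation}

Form a graph on $V$ by joining distinct $a$ and $b$ when they are coprime and $A_a\cap A_b\neq\emptyset$. For such an edge, $\ell_a$ is constant on $A_a\cap A_b$. Indeed, if $\bx,\bx'\in A_a\cap A_b$, then $\ell_a(\bx)-\ell_a(\bx')$ and $\ell_b(\bx)-\ell_b(\bx')$ are points of $H_{ab}$ at distance at most $4\rho<K^{-2}$. They are therefore equal, and lie in $H_a\cap H_b=\{0\}$. We call the constant value $\lambda_a(b)$ the \emph{label} of the edge at $a$.

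We claim that if $b$ and $b'$ are both adjacent to $a$ and to $c$, then
\begin{equation}\label{eq:rigid}
\lambda_a(b)-\lambda_a(b')\in H_{\gcd(a,c)}.
\end{equation}
Choose $\bx\in A_a\cap A_b$, $\bx'\in A_a\cap A_{b'}$, $\bz\in A_c\cap A_b$ and $\bz'\in A_c\cap A_{b'}$, and put
\[
s=\ell_a(\bx)-\ell_a(\bx'),\quad t=\ell_c(\bz)-\ell_c(\bz'),\quad u=\ell_b(\bx)-\ell_b(\bz),\quad u'=\ell_{b'}(\bx')-\ell_{b'}(\bz').
\]
Since $(\bx-\bx')-(\bz-\bz')=(\bx-\bz)-(\bx'-\bz')$, we get $\norm{(s-t)-(u-u')}\leq8\rho<K^{-4}$ from \eqref{eq:label}. All four points lie in $H_{acbb'}$, so $s-t=u-u'$. This common value lies in $H_{ac}\cap H_{bb'}$, which is trivial because $\gcd(ac,bb')=1$. Thus $s=t\in H_a\cap H_c$, proving \eqref{eq:rigid}.

Let $\Delta=(K\max_{a\leq K}\tau(a))^{2/3}\ll K^{7/10}$. We show next that every nonempty $W\subset V$ contains a vertex $a$ whose edges into $W$ have at most $\Delta$ distinct labels at $a$. Suppose not, and put $k=\lfloor\Delta\rfloor+1$. Then every vertex of $W$ has at least $k$ neighbors in $W$. Fix $a\in W$ and neighbors $b_1,\dots,b_k\in W$ whose labels $\lambda_a(b_i)$ are distinct. There are at least $k^2$ pairs $(i,c)$ with $c\in W$ adjacent to $b_i$. By \eqref{eq:rigid}, and since $m\leq2$, each $c$ occurs in at most
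\[
\min\{k,\gcd(a,c)^2\}\leq k^{1/2}\gcd(a,c)
\]
of these pairs. Hence $k^{3/2}\leq\sum_{c\leq K}\gcd(a,c)\leq K\tau(a)$, which contradicts $k>\Delta$.

Now delete the vertices of $V$ one at a time, each time choosing a vertex $a$ whose edges to the remaining vertices have at most $\Delta$ labels at $a$. Let $Z_a$ be the union of the level sets of $\ell_a$ for those labels. Then $\abs{Z_a}\leq\Delta a^{-m}\abs{G_a}$. If $a$ and $b$ are adjacent and $a$ was deleted first, then $A_a\cap A_b\subset Z_a$.
\end{proof}

For larger targets we use a crude relative of the known bounds for GCD sums (compare \cite{Gal}).

\begin{lemma}\label{lem:growth}
Let $K\in\NN$. Consider a graph whose vertices are at most $K^{13}$ distinct positive integers, such that the ratio of any two adjacent vertices is of the form $a/b$ with $a,b\in\{1,\dots,K\}$. Then the vertices can be ordered so that each has $O(K^{3/2})$ later neighbors.
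\end{lemma}

\begin{proof}
Suppose that a nonempty subgraph has minimum degree $\Delta$. From a fixed vertex $d_0$ it has at least $\Delta^{28}$ walks $d_0,d_1,\dots,d_{28}$. Write $d_i/d_{i-1}=a_i/b_i$ in lowest terms. There are at most $K^{13}K^{28}$ choices for $d_{28},b_1,\dots,b_{28}$. These determine the product $N=a_1\cdots a_{28}\leq K^{28}$, which leaves at most $\tau(N)^{28}\ll K$ choices for the $a_i$. Hence $\Delta^{28}\ll K^{42}$, that is, $\Delta\ll K^{3/2}$. To obtain the ordering, repeatedly delete a vertex of minimum degree.
\end{proof}

The last two lemmas are arithmetic. For $q\in\NN$, let $\PP_q$ be the distribution of $d=\gcd(r,q)$, where $r$ is uniform modulo $q$. It gives mass $\varphi(q/d)/q$ to each divisor $d$ of $q$. We have $\PP_q(a\text{ divides }d)=1/a$ for each $a\mid q$, and the exponents of the different primes in $d$ are independent. Call a set of divisors of $q$ \emph{closed} if it contains all divisors of its elements. Harris's inequality~\cite{Harris} says that decreasing events in a product of finite totally ordered probability spaces are positively correlated. In our setting it gives
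\begin{equation}\label{eq:harris}
\PP_q(\calD\cap\calD')\geq\PP_q(\calD)\,\PP_q(\calD')\qquad\text{for closed }\calD,\calD'.
\end{equation}

\begin{lemma}\label{lem:divisors}
Let $q\in\NN$.
\begin{itemize}
\item[(a)] If $\calD$ is a closed set of divisors of $q$ and $0<\rho\leq1$, then, with an absolute constant,
\[
\sum_{\substack{d\in\calD\\ d\text{ is $\rho$-regular}}}\varphi(q/d)\gg\sum_{d\in\calD}\varphi(q/d).
\]
\item[(b)] If $q\geq3$ and $\eps>0$, then $\displaystyle\sum_{d\mid q,\ d\leq(\log q)^\eps}\varphi(q/d)\gg_\eps q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_Y$ be the largest divisor of $d$ with no prime factor greater than $Y$. We first show that
\begin{equation}\label{eq:smoothpart}
\PP_q(d_Y\leq Y^{1/12})\gg1\qquad\text{uniformly for }Y\geq1.
\end{equation}
The case $Y=1$ is trivial. Choose $C_0\geq1$ such that $\sum_{p\leq z}(\log p)/(p-1)\leq C_0\log z$ for all $z\geq1$, and take $z=Y^{1/(24C_0)}$. The mean of $\log d_z$ is at most $C_0\log z=\frac1{24}\log Y$. By Markov's inequality, $d_z\leq Y^{1/12}$ with probability at least $1/2$. Independently of this, $d$ has no prime factor in $(z,Y]$ with probability at least
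\[
\prod_{z<p\leq Y}\Bigl(1-\frac1p\Bigr)\gg\frac{\log2z}{\log2Y}\gg1.
\]
This proves \eqref{eq:smoothpart}.

(a) The mean of $\sum_{a\mid d}a^{-1/10}$ is at most $\zeta(11/10)<11$. So the set $\calD_1$ of divisors of $q$ for which this sum is at most $22$ has probability at least $1/2$. Let $\calD_2$ be the event in \eqref{eq:smoothpart} with $Y=\rho^{-2}$. If $d\in\calD_2$, then any divisor $a<\rho^{-2}$ of $d$ divides $d_Y$, and so $a\leq\rho^{-1/6}$. Thus every element of $\calD_1\cap\calD_2$ is $\rho$-regular. Both sets are closed, so \eqref{eq:harris} gives $\PP_q(\calD\cap\calD_1\cap\calD_2)\gg\PP_q(\calD)$.

(b) Take $Y=(\log q)^{12\eps}$. Since $q$ has $O(\log q)$ prime factors,
\[
\sum_{p\mid q,\ p>Y}\frac1p\leq\sum_{Y<p\leq\log q}\frac1p+O(1)\ll_\eps1.
\]
Hence $\PP_q(d=d_Y)=\prod_{p\mid q,\,p>Y}(1-1/p)\gg_\eps1$. This event is independent of the one in \eqref{eq:smoothpart}, and together they imply $d\leq(\log q)^\eps$.
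\end{proof}

\begin{lemma}\label{lem:smooth}
Let $X$ be sufficiently large and put $y=(\log X)^{1/4}$. Let $S(X)$ be the set of integers in $(X/2,X]$ with no prime factor greater than $y$, and let $k_h(X)$ be the number of multiples of $h$ in $S(X)$. Then, for $0<\beta\leq1$,
\[
\sum_{h=1}^\infty\varphi(h)\min\{1,\beta k_h(X)\}\ll\beta X\,\#S(X)\,\frac{\log(2/\beta)}{\log\log X}.
\]
\end{lemma}

\begin{proof}
Let $\calO$ be the set of odd $u\leq X$ with no prime factor greater than $y$. Taking odd parts is a bijection from $S(X)$ to $\calO$. If $k_h(X)>0$, then $h=2^iu\leq X$ with $u\in\calO$. Also $k_h(X)\leq X/h$ and $\varphi(h)/h\leq\varphi(u)/u$. So the sum in the lemma is at most
\[
\sum_{u\in\calO}\frac{\varphi(u)}u\sum_{i\geq0:\ 2^iu\leq X}\min\{2^iu,\beta X\}\ll\beta X\log(2/\beta)\sum_{u\in\calO}\frac{\varphi(u)}u.
\]
It remains to show that the average of $\varphi(u)/u$ over $\calO$ is $O(1/\log y)$.

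Let $p_1,\dots,p_r$ be the odd primes up to $y$, let $P$ be their product, and put $\lambda=\log P$. Then $r\leq y$ and $\lambda\leq y^2$. For $L>0$, let $N(L)$ count the $\alpha\in\ZZ_{\geq0}^r$ with $\sum\alpha_i\log p_i\leq L$. Comparing the union of the cubes $\alpha+[0,1)^r$ with two simplices gives
\[
cL^r\leq N(L)\leq c(L+\lambda)^r,\qquad\text{where }c=\Bigl(r!\prod_i\log p_i\Bigr)^{-1}.
\]
With $L=\log X=y^4$, the proportion of elements of $\calO$ that are divisible by $P$ is therefore
\[
\frac{N(L-\lambda)}{N(L)}\geq\Bigl(\frac{L-\lambda}{L+\lambda}\Bigr)^r\geq1-\frac{2r\lambda}L\geq1-\frac2y.
\]
These elements satisfy $\varphi(u)/u=\varphi(P)/P\ll1/\log y$, and the others contribute at most $2/y$ to the average.
\end{proof}

\section{Proof of Theorem~\ref{thm:trim}}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Write $A_d=A(d,E_d)$ and $\Sigma=\sum_{d\in S}\abs{E_d}$. Implied constants in this proof depend at most on $m$. We have
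\begin{equation}\label{eq:sigma}
\sum_{a\mid d}a^{9/10-m}\leq22\qquad(d\in S),
\end{equation}
by regularity if $m=1$, and because $\zeta(11/10)<11$ if $m\geq2$. Let $T\geq2^{13}$ be a constant, to be chosen in terms of $\eta$.

The terms with $d=e$ contribute at most $\Sigma$. For a pair $d>e$ in $S$, write
\[
g=\gcd(d,e),\qquad d=ga,\qquad e=gb.
\]
Given $d$, the pair is determined by the divisor $a$ of $d$ and the integer $b<a$. By Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:two}
\abs{A_d\cap A_e}\leq\min\bigl\{\abs{E_d}(\rho_e+1/a)^m,\ \abs{E_e}(\rho_d+1/b)^m\bigr\}.
\end{equation}
We divide the pairs into four classes. Only the last one requires trimming.

\medskip
\noindent\emph{Class 1: pairs with $a\rho_e\geq1$ or $b\rho_d\geq1$.} By \eqref{eq:two}, these have $\abs{A_d\cap A_e}\ll\abs{E_d}\rho_e^m+\abs{E_e}\rho_d^m$. Since $\sum\rho_d^m\leq2$, they contribute $O(\Sigma)$. All other pairs satisfy
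\begin{equation}\label{eq:rest}
a\rho_e<1,\qquad b\rho_d<1,\qquad\abs{A_d\cap A_e}\ll\min\bigl\{\abs{E_d}a^{-m},\ \abs{E_e}b^{-m}\bigr\}.
\end{equation}
If $m\geq3$, these other pairs contribute $\ll\Sigma\sum_{a\geq1}a^{1-m}\ll\Sigma$, and we may take $A_d'=A_d$. From now on, assume $m\in\{1,2\}$.

\medskip
\noindent\emph{Class 2: remaining pairs with $a\leq T$ or $b\leq a^{9/10}$.} By \eqref{eq:rest} and \eqref{eq:sigma}, these contribute
\[
\ll\sum_{d\in S}\abs{E_d}\Bigl(T^2+\sum_{a\mid d}a^{9/10-m}\Bigr)\ll T^2\Sigma.
\]
Every pair not yet treated has $a>T$ and $a^{9/10}<b<a$. Its \emph{scale} is the power of two $K$ with $K/2<a\leq K$.

\medskip
\noindent\emph{Class 3: remaining pairs with $\max\{\rho_d,\rho_e\}>K^{-5}$.} Suppose first that $m=1$. Since $a>2^{13}$,
\[
K^5<32a^5<a^{27/5}<b^6.
\]
If $\rho_e>K^{-5}$, then this and \eqref{eq:rest} give $\rho_e^{-1/6}<b<a<\rho_e^{-1}\leq\rho_e^{-2}$. As $b\mid e$, this contradicts the regularity of $e$. If $\rho_d>K^{-5}$, then similarly $\rho_d^{-1/6}<a<b^{10/9}<\rho_d^{-2}$, which contradicts the regularity of $d$. So the class is empty.

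Now suppose that $m=2$, and fix the scale $K$. At most $2K^{10}$ elements $d\in S$ have $\rho_d>K^{-5}$, and each belongs to at most $K^2$ pairs of scale $K$. The pairs of this class and scale are therefore the edges of a graph with at most $2K^{10}(1+K^2)\leq K^{13}$ vertices. By \eqref{eq:rest}, each edge satisfies
\[
\abs{A_d\cap A_e}\ll K^{-9/5}\min\{\abs{E_d},\abs{E_e}\}.
\]
Order the vertices as in Lemma~\ref{lem:growth}, and count each edge at its earlier endpoint. The total is $\ll K^{3/2-9/5}\Sigma=K^{-3/10}\Sigma$. Summing over powers of two, we see that the class contributes $O(\Sigma)$.

\medskip
\noindent\emph{Class 4: remaining pairs with $\max\{\rho_d,\rho_e\}\leq K^{-5}$.} For each $g\in\NN$ and each power of two $K>T$, let
\[
V_{g,K}=\bigl\{a\in\NN:(K/2)^{9/10}<a\leq K,\ ga\in S,\ \rho_{ga}\leq K^{-5}\bigr\}.
\]
Apply Lemma~\ref{lem:cycles} to $V_{g,K}$ with $G_a=E_{ga}$, and call the resulting sets $Z_{g,K,a}$. Define
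\[
A_d'=A_d\setminus\bigcup_{\substack{g,K,a\\ ga=d,\ a\in V_{g,K}}}A(g,Z_{g,K,a}).
\]
For a pair of Class 4 and scale $K$, the numbers $a$ and $b$ are distinct coprime elements of $V_{g,K}$. If $\bz\in A_d\cap A_e$, then
\[
g\bz\in A(a,E_d)\cap A(b,E_e)\subset Z_{g,K,a}\cup Z_{g,K,b}.
\]
Hence $A_d'\cap A_e'=\emptyset$.

It remains to bound what was removed. If $a\in V_{g,K}$, then $a>(T/2)^{9/10}$ and $K<2a^{10/9}$. The sum of $K^{7/10}$ over these powers of two is $\ll a^{7/9}\leq a^{4/5}$. Therefore, by \eqref{eq:sigma},
\[
\abs{A_d\setminus A_d'}\ll\abs{E_d}\sum_{\substack{a\mid d\\ a>(T/2)^{9/10}}}a^{4/5-m}\ll T^{-9/100}\abs{E_d}.
\]
Choose $T$, depending only on $\eta$, so that $\abs{A_d\setminus A_d'}\leq\eta\abs{E_d}$. The four classes together give $\sum_{d,e}\abs{A_d'\cap A_e'}\ll T^2\Sigma$, as required. Finally, \eqref{eq:union} follows from \eqref{eq:CS} on taking $\eta=1/2$.
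\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

For $n\geq3$, the theorem follows from Lemma~\ref{lem:rays}(a) and the Borel--Cantelli lemma. So let $n\in\{1,2\}$. For $R\subset\NN$ and $h\in\NN$, put
\[
I_h(R)=\int_0^1\min\biggl\{1,\sum_{q\in R:\ h\mid q,\ \theta_q>t}\abs{B_q}\biggr\}\,dt.
\]
For $n=2$, condition \eqref{eq:criterion} says that $\sum\varphi(h)I_h(\NN)=\infty$. Restricting the inner sum and integrating, we see that for any set $R'\subset R$ of multiples of $h$,
\begin{equation}\label{eq:Ilower}
\sum_{q\in R'}\abs{B_q}\leq1\qquad\text{implies}\qquad I_h(R)\geq\sum_{q\in R'}\theta_q\abs{B_q}.
\end{equation}

\begin{proof}[Proof that \eqref{eq:criterion} gives full measure, for $n=1$]
Here $m\geq2$. Let $\calE$ be a filling and let $t$ be as in \eqref{eq:criterion}. It is enough to show that $W=\bigcup_{q>Q}A(q,E_q)$ has full measure for every $Q$. Suppose instead that $\abs{\TT^m\setminus W}=\alpha>0$, and let $U$ be any open set containing $\TT^m\setminus W$.

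The set $U$ contains finitely many disjoint balls of total measure at least $3\alpha/4$. So, for all large $q$, it contains a proportion at least $\alpha/2$ of every coset of $H_q$. For such $q$,
\[
\abs{A(q,E_q)\cap U}\geq\tfrac12\alpha\abs{E_q}.
\]
By \eqref{eq:criterion}, there is a finite set $S$ of such integers $q>Q$, all with $\theta_q>t$ and $\abs{B_q}>0$, for which $1\leq\sum_{q\in S}\abs{B_q}\leq2$. Apply Theorem~\ref{thm:trim} with $\eta=\alpha/4$. Then $\abs{A_q'\cap U}\geq\alpha\abs{E_q}/4$, so \eqref{eq:CS} gives
\[
\abs{W\cap U}\geq\frac{\alpha^2}{16\,C(m,\alpha/4)}\sum_{q\in S}\abs{E_q}\geq\frac{\alpha^2t}{16\,C(m,\alpha/4)}.
\]
The right-hand side is positive and independent of $U$. But $\abs{W\cap U}=\abs{U}-\alpha$ can be made arbitrarily small by the choice of $U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof that \eqref{eq:criterion} gives full measure, for $n=2$]
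Let $\calE$ be a filling and define $F_h$ by \eqref{eq:Fh}. By Lemma~\ref{lem:rays}(b) and monotone convergence, it is enough to show that
\begin{equation}\label{eq:goal}
\sum_h\varphi(h)\abs{F_h}\gg_m\sum_h\varphi(h)I_h(R)
\end{equation}
for every finite $R\subset\NN$. We may assume that $B_q$ has side $\rho_q>0$ for all $q\in R$.

Fix an ordering $\prec$ of $R$ along which $\theta_q$ is non-increasing, and let
\[
S_h=\biggl\{q\in R:\ h\mid q\ \text{ and }\sum_{r\in R:\ h\mid r,\ r\prec q}\abs{B_r}<1\biggr\}.
\]
This is an initial segment of the multiples of $h$ in $R$, and $\sum_{q\in S_h}\abs{B_q}\leq2$. If it omits a multiple of $h$ in $R$, then $\sum_{q\in S_h}\abs{B_q}\geq1$. For each $t$, the multiples of $h$ with $\theta_q>t$ also form an initial segment, which either lies in $S_h$ or strictly contains it. In both cases the integrand of $I_h(R)$ is at most $\sum_{q\in S_h,\,\theta_q>t}\abs{B_q}$. Integrating, we obtain
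\begin{equation}\label{eq:Iupper}
I_h(R)\leq\sum_{q\in S_h}\abs{E_q}.
\end{equation}

Now apply \eqref{eq:union} to those $d=q/h$ with $q\in S_h$ that are $\rho_q$-regular, using the target $E_q\subset B_q$ for $d$. This gives
\begin{equation}\label{eq:Flower}
\abs{F_h}\gg_m\sum_{\substack{q\in S_h\\ q/h\text{ is $\rho_q$-regular}}}\abs{E_q}.
\end{equation}
For $q\in R$, let $\calD_q=\{d:d\mid q,\ q\in S_{q/d}\}$. If $q\in S_h$ and $h\mid h'\mid q$, then $q\in S_{h'}$, since every multiple of $h'$ is a multiple of $h$. So $\calD_q$ is closed. By \eqref{eq:Flower} and Lemma~\ref{lem:divisors}(a),
\begin{align*}
\sum_h\varphi(h)\abs{F_h}&\gg_m\sum_{q\in R}\abs{E_q}\sum_{\substack{d\in\calD_q\\ d\text{ is $\rho_q$-regular}}}\varphi(q/d)\\
&\gg\sum_{q\in R}\abs{E_q}\sum_{d\in\calD_q}\varphi(q/d)=\sum_h\varphi(h)\sum_{q\in S_h}\abs{E_q}.
\end{align*}
Together with \eqref{eq:Iupper}, this proves \eqref{eq:goal}.
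\end{proof}

For the converse, we arrange that the targets of low density all pull back into one small set, as the intervals do in the example of Duffin and Schaeffer~\cite{DS}. We write $\langle z\rangle\in[0,1)$ for the fractional part of $z\in\TT$.

\begin{proof}[Construction of a filling when \eqref{eq:criterion} fails]
Let $w(h)$ be the number of primitive vectors of norm $h$ in $\ZZ^n$. For $n=1$ we have $w(1)=2$ and $w(h)=0$ otherwise. For $n=2$ we have $w(h)=8\varphi(h)$. Put $I(R)=\sum_hw(h)I_h(R)$.

In both cases $I(\NN)<\infty$, and $\sum_{\theta_q>t}\abs{B_q}<\infty$ for every $t>0$. For $n=2$, the second statement follows from the first because $I_h(\NN)\geq\theta_h\abs{B_h}$ by \eqref{eq:Ilower}. By dominated convergence, $I(\{q:q>Q\})\to0$ as $Q\to\infty$. We can therefore partition $\NN$ into finite intervals $R_1,R_2,\dots$ with $\sum_jI(R_j)<\infty$.

Fix $R=R_j$ and let $N$ be a common multiple of its elements. For $q\in R$, the set
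\[
G_q=\bigl\{\bz\in B_q:\langle(N/q)z_1\rangle<2\theta_q\bigr\}
\]
equals $B_q$ if $\theta_q\geq1/2$. Otherwise its measure tends to $2\theta_q\abs{B_q}$ as $N\to\infty$. Fix $N$ so large that $\abs{G_q}\geq\theta_q\abs{B_q}$ for all $q\in R$, and choose $E_q\subset G_q$ of measure $\theta_q\abs{B_q}$. Doing this for every $j$ defines a filling $\calE$.

Given $h$, let $t_0$ be the least $t\in[0,1]$ for which $\sum_{q\in R,\,h\mid q,\,\theta_q>t}\abs{B_q}\leq1$. It exists because this sum is a right-continuous, non-increasing function of $t$ that vanishes at $1$. The integrand of $I_h(R)$ equals $1$ for $t<t_0$, so $t_0\leq I_h(R)$. If $q=dh\in R$ and $\theta_q\leq t_0$, then
\[
A(d,E_q)\subset\bigl\{\bz:\langle(N/h)z_1\rangle<2t_0\bigr\}.
\]
The set on the right does not depend on $d$, and has measure at most $2I_h(R)$. By \eqref{eq:Ilower}, the sets $A(d,E_q)$ with $q=dh\in R$ and $\theta_q>t_0$ have total measure at most $I_h(R)$. Thus
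\[
\abs[\Big]{\bigcup_{d:\ dh\in R}A(d,E_{dh})}\leq3I_h(R).
\]
Every nonzero $\bq$ equals $d\bv$ with $d\in\NN$ and $\bv$ primitive, and $\bx\mapsto\bv\bx$ preserves measure. So the set of $\bx$ such that $\bq\bx\in E_{\abs{\bq}}$ for some $\bq$ with $\abs{\bq}\in R_j$ has measure at most $3I(R_j)$. The Borel--Cantelli lemma gives $\abs{\calA_{n,m}(\calE)}=0$.
\end{proof}

\begin{remark*}
The proofs of full measure treat the multiples of each primitive vector separately. They therefore apply unchanged to targets $E_\bq\subset B_\bq$ that depend on the vector $\bq$, as long as the measures $\abs{E_\bq}$ and $\abs{B_\bq}$ depend only on $\abs{\bq}$.
\end{remark*}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the divergence case needs proof. Choose balls $B_q\supset E_q$ of positive measure with $\abs{B_q}\leq(\log q)^{-\eps/2}$ for all large $q$, and put $\theta_q=\abs{E_q}/\abs{B_q}$. For large $h$, \eqref{eq:Ilower} gives
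\[
I_h(\NN)\geq\sum_{d\leq(\log h)^{\eps/2}}\abs{E_{dh}}.
\]
If $q$ is large, $d\mid q$ and $d\leq(\log q)^{\eps/3}$, then $h=q/d$ satisfies $h\geq\sqrt q$ and $d\leq(\log h)^{\eps/2}$. Hence, for some $q_0$,
\[
\sum_h\varphi(h)I_h(\NN)\geq\sum_{q\geq q_0}\abs{E_q}\sum_{\substack{d\mid q\\ d\leq(\log q)^{\eps/3}}}\varphi(q/d)\gg_\eps\sum_{q\geq q_0}q\abs{E_q}=\infty,
\]
by Lemma~\ref{lem:divisors}(b). Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the hypothesis on $\rho$, there are integers $X_j$, with $X_1$ as large as we like, such that
\[
X_{j+1}>2X_j\qquad\text{and}\qquad\log(2/\rho(X_j))\leq2^{-j}\log\log X_j.
\]
Put $\beta_j=\rho(X_j)^m\geq(\log X_j)^{-m}$. The sets $S(X_j)$ of Lemma~\ref{lem:smooth} are nonempty and disjoint, and
\[
t_j:=\frac1{\beta_jX_j\,\#S(X_j)}\leq1
\]
if $X_1$ is large. For $q\in S(X_j)$, let $\theta_q=t_j$, and let $B_q$ have center $\by_q$ and side $\rho(X_j)\leq\rho(q)$. For all other $q$, let $\theta_q=0$, and let $B_q$ have center $\by_q$ and side $\rho(q)$.

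Each $S(X_j)$ contributes at least $1/2$ to $\sum q\theta_q\abs{B_q}$, so every filling has $\sum q\abs{E_q}=\infty$. On the other hand, the subadditivity of $s\mapsto\min\{1,s\}$ and Lemma~\ref{lem:smooth} give
\[
\sum_h\varphi(h)I_h(\NN)\leq\sum_jt_j\sum_h\varphi(h)\min\{1,\beta_jk_h(X_j)\}\ll\sum_j\frac{\log(2/\beta_j)}{\log\log X_j}\leq m\sum_j2^{-j}<\infty.
\]
By Theorem~\ref{thm:criterion}, some filling has $\abs{\calA_{2,m}(\calE)}=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tame}}

Let $\pi_i:\TT^m\to\TT^{m-1}$ be the map that forgets the $i$th coordinate. The \emph{$i$-fibers} of a set are its intersections with the fibers of $\pi_i$, and the \emph{length} of a fiber is its one-dimensional measure. We use the Loomis--Whitney inequality~\cite{LW}: if $m\geq2$ and $P_1,\dots,P_m\subset\TT^{m-1}$ are measurable, then
\[
\abs[\Big]{\bigcap_{i=1}^m\pi_i^{-1}P_i}\leq\prod_{i=1}^m\abs{P_i}^{1/(m-1)}.
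\]

\begin{proof}[Proof of Theorem~\ref{thm:tame} for constant $\kappa$]
Suppose that $\sum q\abs{E_q}=\infty$. By Lemma~\ref{lem:rays}(b), it is enough to show that $\sum\varphi(h)\abs{F_h}=\infty$. Since $F_q\supset E_q$, this is clear if $\abs{E_q}>q^{-1/2}$ infinitely often. So assume that $\abs{E_q}\leq q^{-1/2}$ for all large $q$.

We claim that for each $q$ there is a direction $i(q)$ such that the union $E_q'$ of the $i(q)$-fibers of $E_q$ of length at most $2\abs{E_q}^{1/m}$ satisfies
\[
\abs{E_q'}\geq\abs{E_q}/(2m).
\]
This is trivial if $m=1$ or $\abs{E_q}=0$. Otherwise, let $P_i$ be the set of points of $\TT^{m-1}$ over which the $i$-fiber has length greater than $2\abs{E_q}^{1/m}$. Then $\abs{P_i}\leq\frac12\abs{E_q}^{(m-1)/m}$, so $\abs{\bigcap_i\pi_i^{-1}P_i}\leq\frac12\abs{E_q}$. Thus at least half of $E_q$ lies on a short fiber in some direction, and the claim follows.

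Let $h$ be large and put $\rho=2h^{-1/(2m)}$, so that $\log h\leq\rho^{-1/6}$. Fix a direction $i$, and let $S$ be the set of $1$-regular $d\leq\log h$ with $i(dh)=i$. Every $d\in S$ is $\rho$-regular, and $\rho\,\#S\leq1$. Fix $\bz'\in\TT^{m-1}$. For $d\in S$, let $J_d\subset\TT$ be a longest arc in the $i$-fiber of $E_{dh}'$ over $d\bz'$, or the empty set if there is none. Its length is at most $\rho$, and at least $1/\kappa$ times the length of that fiber. The $i$-fiber of $F_h$ over $\bz'$ contains $\bigcup_{d\in S}A(d,J_d)$. By \eqref{eq:union} in dimension one, it therefore has length $\gg\sum_{d\in S}\abs{J_d}$.

Now integrate over $\bz'$, using that $\bz'\mapsto d\bz'$ preserves measure, and then average over $i$. We obtain
\[
\abs{F_h}\gg_{m,\kappa}\sum_{\substack{d\leq\log h\\ d\text{ is $1$-regular}}}\abs{E_{dh}}.
\]
If $q$ is large, every divisor $d\leq(\log q)^{1/2}$ of $q$ satisfies $d\leq\log(q/d)$, and these divisors form a closed set. So the two parts of Lemma~\ref{lem:divisors} give, for some $q_0$,
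\[
\sum_h\varphi(h)\abs{F_h}\gg_{m,\kappa}\sum_{q\geq q_0}\abs{E_q}\sum_{\substack{d\mid q,\ d\leq(\log q)^{1/2}\\ d\text{ is $1$-regular}}}\varphi(q/d)\gg\sum_{q\geq q_0}q\abs{E_q}=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Counterexample for $\kappa(q)\to\infty$]
Choose integers $k_j$ such that $L_j:=\sum_{d\leq k_j}1/d\geq2^j$. Put $N_0=1$, and choose $N_j$ to be a multiple of $k_j!$ so large that $N_j/k_j>N_{j-1}$ and $\kappa(q)\geq k_j$ for all $q\geq N_j/k_j$. Define
\[
E_{N_j/d}=\Bigl\{\bz\in\TT^m:\langle dz_1\rangle<\frac1{N_jL_j}\Bigr\}\qquad(j\geq1,\ 1\leq d\leq k_j),
\]
and let all other targets be empty. Every fiber of $E_q$ consists of at most $\kappa(q)$ arcs, and each $j$ contributes $1$ to $\sum q\abs{E_q}$.

Suppose that $\bq\bx\in E_{\abs{\bq}}$ with $\abs{\bq}=N_j/d$ and $d\leq k_j$. Write $\bq$ as a positive multiple of a primitive vector $\bv$ of norm $h$. Then $h\mid N_j$, and the first coordinate of $(N_j/h)\bv\bx$ has fractional part less than $1/(N_jL_j)$. For a given $j$, the set of such $\bx$ therefore has measure at most
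\[
\sum_{h\mid N_j}\frac{8\varphi(h)}{N_jL_j}=\frac8{L_j}\leq\frac8{2^j}.
\]
By the Borel--Cantelli lemma, $\abs{\calA_{2,m}(\calE)}=0$.
\end{proof}

\end{document}
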